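\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\RR}{\mathcal R}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\partial}
\renewcommand{\phi}{\varphi}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Coulomb friction for anisotropic plane bodies]{Contact problems with arbitrarily large Coulomb friction for anisotropic plane bodies.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{74M10, 74M15, 74E10, 35J87}

\begin{abstract}
We study the static and the incremental Signorini problem with local Coulomb friction for a plane, linearly elastic, anisotropic and inhomogeneous body. Solutions were known to exist only for friction coefficients below a bound determined by the material. We prove that a solution exists for every bounded friction coefficient, which may be discontinuous along the boundary and may depend on the slip. The contact stresses are functions, locally integrable with a power greater than one. The solution is obtained as a strong limit of solutions of regularized problems, in which the friction law is smoothed and the contact condition is perturbed by a Hilbert transform of the pressure. The proof rests on the fact that one of the compliance coefficients of an elastic half-plane never vanishes.
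\end{abstract}
\maketitle

\section{Introduction}
An elastic body pressed against a rigid obstacle touches it along a set which is not known in advance. On this set the obstacle exerts a pressure $p\ge0$ and a tangential force $\tau$. By Coulomb's law $|\tau|\le fp$, where $f$ is the friction coefficient, and at the points that slip the force $\tau$ has the greatest admissible magnitude and opposes the slip. Thus the threshold of friction depends on the unknown stresses, and the equilibrium is not characterized by the minimum of an energy.

The question of existence of an equilibrium was posed by Duvaut and Lions \cite{DL}. It has a positive answer if the pressure in the friction law is replaced by its mollification \cite{Du}. For the original, local law, existence was proved in \cite{NJH,Ja,EJ} for small $f$; see also \cite{EJK}.

The strongest result for plane bodies known to us is due to Ballard and Iurlano \cite{BI}. By means of pseudomonotone operators they proved existence for arbitrarily large $f$ when the material is isotropic. For anisotropic materials their theorem requires an upper bound on $f$ in terms of the elastic moduli. They also gave an example in which there is no solution for large $f$, and regarded their bound as optimal. That example concerns stationary sliding, where the direction of slip is prescribed, so it does not decide the problem of Duvaut and Lions. The evolution problem in the plane is studied in \cite{BI3}.

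The difficulty caused by anisotropy can be seen on the boundary of a half-plane. Let $w$ be the gap between the body and the obstacle, $\Lambda=|d/dy|$, and let $J$ be the Hilbert transform with the symbol $i\operatorname{sign}k$. Up to terms of lower order,
\begin{equation}\label{1.1}
\Lambda w=ap+c\tau+J(b\tau),
\end{equation}
where $a>0$, $b$, $c$ depend on the material, and $c=0$ in the isotropic case. If $f|c|>a$, then $ap+c\tau$ is negative for one of the two directions of sliding. The contact forces then draw the surface towards the obstacle instead of pushing it away, as in the Painlev\'e paradox for rigid bodies. The critical value $a/|c|$ can be arbitrarily small (Remark 3.1).

We show that the plane problem is solvable without any restriction on the size of $f$ (Theorem 6.1). We start from the scheme which Hoppe and Litvinov \cite{HL} used for anisotropic electrorheological fluids whose yield stress depends on the solution. There the modulus $|\cdot|$ in the dissipation is replaced by $(\lambda+|\cdot|^2)^{1/2}$, and the regularized problem is solved by a fixed point and monotonicity argument. One then lets $\lambda\to0$ in a product whose first factor, the yield stress, converges almost everywhere, while the second converges weakly. In the contact problem the two factors exchange their roles: the direction of slip converges almost everywhere on the slip set, and the threshold $fp$ converges only weakly. So the scheme works provided the approximate pressures do not concentrate.

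To prevent concentration we use the fact that $b\ne0$ for every positive definite material. If $\gamma=c/b$ and the coefficients are constant, the operator $1+\gamma J$ transforms \eqref{1.1} into
\begin{equation}\label{1.2}
\Lambda(1+\gamma J)w=ap+J\tilde\tau,\qquad |\tilde\tau|\le Cp .
\end{equation}
The pressure now has the favourable sign for all $f$, and the new term $\gamma Jw$ is skew-symmetric. This gives a bound for the gap in $H^1$, and then for the pressure in $L_q$ with some $q>1$. The usual penalization \cite{EJ}, which adds $\lambda p$ to the gap, is not compatible with \eqref{1.2}. We add $\lambda(1-\gamma J)p$ instead.

In Section 2 we formulate the problem. Section 3 contains auxiliary results on the Hilbert transform and on the anisotropic half-plane. In Section 4 we derive \eqref{1.1} for a curved boundary and variable moduli. The regularized problem is solved and estimated in Section 5, and in Section 6 we pass to the limit.

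\section{Formulation of the problem.}
\subsection{Equations and contact conditions.}
Let $\Omega$ be a bounded Lipschitz domain in $\R^2$ with boundary $S$. We denote by $\nu$ the outward unit normal and by $e$ the unit tangent obtained by turning $\nu$ through a right angle. For a vector field $h$ we write $h_\nu=h\cdot\nu$, $h_e=h\cdot e$. Let $S_1$, $S_2$, $S_3$ be disjoint open subsets of $S$ whose closures cover $S$, with $S_1\neq\emptyset$. The stresses are
\[
\sigma(u)=A\eps(u),\qquad \eps(u)=\tfrac12(\nabla u+\nabla u^T),
\]
where $A=A(x)$ is the elasticity tensor. We seek a displacement $u=\tilde u+v$, with $\tilde u$ given, and scalar functions $p$, $\tau$ on $S_3$ such that
\begin{gather}
-\diver\sigma(u)=K\ \text{ in }\Omega,\qquad v=0\ \text{ on }S_1,\label{2.1}\\
\sigma(u)\nu=F\ \text{ on }S_2,\qquad \sigma(u)\nu=\tau e-p\nu\ \text{ on }S_3,\label{2.2}\\
u_\nu\le g,\qquad p\ge0,\qquad p\,(g-u_\nu)=0\quad\text{on }S_3,\label{2.3}\\
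|\tau|\le f(x,v_e)\,p,\qquad \tau v_e=-f(x,v_e)\,p\,|v_e|\quad\text{on }S_3.\label{2.4}
\end{gather}
Here $K$ and $F$ are the volume and surface forces and $g$ is the initial gap. The function $\tilde u$ carries the displacements prescribed on $S_1$ and the position from which the slip $v_e$ is measured. The static problem corresponds to $\tilde u_e=0$ on $S_3$. In one step of a time discretization of the quasistatic problem, $\tilde u_e$ is the tangential displacement at the preceding step.

\subsection{Assumptions on the data.}
\begin{description}
\item[(C1)] $S_3$ is a union of finitely many disjoint open arcs of class $C^{1,1}$, and $\nu$ is Lipschitz continuous on $S_3$.
\item[(C2)] $A$ is measurable, has the usual symmetries, and satisfies
\[
a_1|\eta|^2\le A(x)\eta:\eta\le a_2|\eta|^2
\]
for all symmetric matrices $\eta$, where $a_1,a_2>0$. It is Lipschitz continuous in a neighbourhood of $\overline S_3$ in $\overline\Omega$.
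\item[(C3)] $f:S_3\times\R\to[0,a_3]$ is measurable in the first argument and continuous in the second, where $a_3>0$ is an arbitrary number.
\item[(C4)] $K\in L_2(\Omega)^2$, $F\in L_2(S_2)^2$, $\tilde u\in H^1(\Omega)^2$, $g\in L_2(S_3)\cap H^1_{\rm loc}(S_3)$, and $\tilde u_\nu\le g$ a.e. on $S_3$.
\end{description}

These conditions impose no symmetry on the material and no relation between $a_3$ and $A$. The friction coefficient need not be monotone in the slip. The contact zone may touch the clamped part $S_1$. A closed contact curve is covered by deleting one of its points.

\subsection{Generalized solutions.}
We set
\begin{gather*}
X=\{h\in H^1(\Omega)^2:\ h=0\text{ on }S_1\},\\
\E(u,h)=\int_\Omega A\eps(u):\eps(h)\,dx,\qquad
\ell(h)=\int_\Omega K\cdot h\,dx+\int_{S_2}F\cdot h\,ds .
\end{gather*}
By Korn's inequality, $\|h\|_X=\E(h,h)^{1/2}$ is equivalent on $X$ to the norm of $H^1(\Omega)^2$. The trace operator is compact from $H^1(\Omega)$ into $L_r(S)$ for every $r<\infty$.

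A triple $(u,p,\tau)$ is a \emph{generalized solution} of \eqref{2.1}--\eqref{2.4} if $v=u-\tilde u\in X$, the functions $p,\tau\in L_{1,\rm loc}(S_3)$ satisfy \eqref{2.3}, \eqref{2.4} almost everywhere, $p|h|\in L_1(S_3)$ for all $h\in X$, and
\begin{equation}\label{2.5}
\E(u,h)=\ell(h)+\int_{S_3}(\tau h_e-p\,h_\nu)\,ds,\qquad h\in X.
\end{equation}
If we put $h-v$ in place of $h$ in \eqref{2.5} and use \eqref{2.3}, \eqref{2.4}, we obtain the inequality of Duvaut and Lions:
\begin{equation}\label{2.6}
\E(u,h-v)+\int_{S_3}f(x,v_e)\,p\,(|h_e|-|v_e|)\,ds\ge\ell(h-v)
\end{equation}
for all $h\in X$ such that $\tilde u_\nu+h_\nu\le g$ on $S_3$.

\section{Auxiliary results.}
\subsection{Two estimates on the circle.}
Let $\T=\R/2\pi\mathbb Z$. We denote by $\|\cdot\|_q$ the norm of $L_q(\T)$, by $(\cdot,\cdot)$ the scalar product of $L_2(\T)$, and by $[\phi]$ the mean value of $\phi$. Let $J$ and $\Lambda$ be the Fourier multipliers $i\operatorname{sign}k$ and $|k|$. Then
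\[
J^*=-J,\qquad J\Lambda\phi=\phi',\qquad \Lambda\phi=-J\phi',\qquad J^2\phi=-\phi+[\phi].
\]
By the theorem of M. Riesz, $J$ is bounded in $L_q(\T)$ for $1<q<\infty$; see \cite{Zy}.

We call an operator \emph{smoothing} if it has a kernel of class $C^\infty(\T\times\T)$. The kernel of $J$ is $-\frac1{2\pi}\cot\frac{y-y'}2$. Hence $J\gamma-\gamma J$ is smoothing for every $\gamma\in C^\infty(\T)$, and consequently $\Lambda\gamma-\gamma\Lambda$ is bounded in $L_2(\T)$.

The operator $e^{-t\Lambda}$ is the convolution with the periodization of $t/(\pi(t^2+y^2))$. From this formula we obtain, for $\phi\ge0$ and $0<t\le t_1$, the pointwise inequalities
\begin{equation}\label{3.1}
0\le e^{-t\Lambda}\phi\le\frac{t_1}{t}\,e^{-t_1\Lambda}\phi,\qquad
|\Lambda e^{-t\Lambda}\phi|\le\frac1t\,e^{-t\Lambda}\phi .
\end{equation}

The first lemma will control the gap. The use of translations in its proof goes back, in friction problems, to \cite{NJH}.

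\begin{lem}
Let $\gamma\in C^\infty(\T)$ and $W,Y,P,T,h\in L_2(\T)$ be real functions. Suppose that $W,Y,P\ge0$, that $WY=WP=WT=0$ a.e., and that
\begin{equation}\label{3.2}
\Lambda\big((1+\gamma J)W-Y\big)=P+JT+h
\end{equation}
in the sense of distributions. Then $W,Y\in H^1(\T)$ and
\begin{equation}\label{3.3}
\|W'\|_2\le C(\|W\|_2+\|h\|_2),
\end{equation}
where $C$ depends only on $\gamma$.
\end{lem}
{\it Proof}. Put $G=(1+\gamma J)W-Y$. By \eqref{3.2}, $G\in H^1(\T)$. Let $D_t\phi=(\phi(\cdot+t)-\phi)/t$. As $W,Y\ge0$ and $WY=0$,
\[
(D_tY,D_tW)=-t^{-2}\int_\T\big(Y(y+t)W(y)+Y(y)W(y+t)\big)\,dy\le0 .
\]
Further,
\begin{gather*}
D_t(\gamma JW)=\gamma JD_tW+(D_t\gamma)\,(JW)(\cdot+t),\\
2(\gamma JD_tW,D_tW)=\big((\gamma J-J\gamma)D_tW,D_tW\big).
\end{gather*}
The operators $(\gamma J-J\gamma)D_t$ are bounded in $L_2(\T)$ uniformly in $t$, because $\gamma J-J\gamma$ is smoothing. Therefore
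\[
(D_tG,D_tW)\ge\|D_tW\|_2^2-C\|W\|_2\|D_tW\|_2 .
\]
It follows that $W\in H^1(\T)$, hence also $Y\in H^1(\T)$, and
\begin{equation}\label{3.4}
\|W'\|_2^2\le(G',W')+C\|W\|_2\|W'\|_2 .
\end{equation}
By \eqref{3.2},
\[
(G',W')=(\Lambda G,\Lambda W)=(P,\Lambda W)-(T,W')+(h,\Lambda W).
\]
We have $(T,W')=0$, since $W'=0$ a.e. on the set $\{W=0\}$. Moreover,
\[
(P,\Lambda W)=\lim_{t\to0+}t^{-1}(P,W-e^{-t\Lambda}W)\le0,
\]
since $PW=0$ and $e^{-t\Lambda}W\ge0$. Thus $(G',W')\le\|h\|_2\|W'\|_2$, and \eqref{3.4} gives \eqref{3.3}.
$\blacksquare$

The second lemma will control the pressure. Its first step is the classical argument with powers of a holomorphic function from the theory of conjugate functions \cite{Zy}. Holomorphic functions were applied to friction on a half-plane in \cite{BI2}, and related estimates for differential constraints with values in a cone are given in \cite{AR}. What we need in addition is uniformity with respect to the term $\Lambda Y$.

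\begin{lem}
Let $M\ge1$, $1<q\le2$, $q\arctan 2M<\pi/2$, and $\lambda>0$. Suppose that real functions $P,T,h\in L_2(\T)$ and $Y\in H^1(\T)$ satisfy
\begin{equation}\label{3.5}
|T|\le MP,\qquad M^{-1}\lambda P\le Y\le M\lambda P,\qquad P+JT+\Lambda Y=h .
\end{equation}
Then $\|P\|_q\le C\|h\|_q$, where $C$ depends only on $M$ and $q$.
\end{lem}
{\it Proof}. We may assume that $P\not\equiv0$.

1) For $t>0$ let $P_t=e^{-t\Lambda}P>0$, $T_t=e^{-t\Lambda}T$ and $r=P_t+JT_t$. Then $|T_t|\le MP_t$ and $[P_t]=[r]$. The function $H=P_t-iJP_t$ is the boundary value of a function that is holomorphic near the closed unit disc, has a positive real part there, and equals $[r]$ at the centre. Hence
\begin{equation}\label{3.6}
\int_\T\re H^q\,dy=2\pi[r]^q .
\end{equation}
Applying $J$ to the definition of $r$, we find
\[
\im H=-T_t-\theta,\qquad \theta=Jr-[T_t].
\]
As $|[T_t]|\le M[r]$, we have $\|\theta\|_q\le C\|r\|_q$.

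At the points where $|\im H|\le2MP_t$ we have $\re H^q\ge\kappa|H|^q$, with $\kappa=\cos(q\arctan2M)>0$. At the remaining points $|\theta|\ge\frac12|\im H|$ and $P_t\le\frac12|\im H|$, so that $|H|\le3|\theta|$. Thus everywhere
\[
\re H^q\ge\kappa|H|^q-2\cdot3^q|\theta|^q .
\]
Together with \eqref{3.6} this yields $\|P_t\|_q\le C_1\|r\|_q$, where $C_1=C_1(M,q)\ge1$.

2) By \eqref{3.5}, $r=e^{-t\Lambda}h-\Lambda e^{-t\Lambda}Y$, and by \eqref{3.1}, $|\Lambda e^{-t\Lambda}Y|\le M\lambda t^{-1}P_t$. For $t_1=2C_1M\lambda$ this term can be absorbed, and we obtain
\begin{equation}\label{3.7}
\|P_{t_1}\|_q\le2C_1\|h\|_q .
\end{equation}

3) By \eqref{3.5}, $\|\Lambda Y\|_q\le\|h\|_q+C_2\|P\|_q$ with $C_2=C_2(M,q)\ge1$. Let $\delta=(2MC_2)^{-1}$ and $t=\delta\lambda<t_1$. We have $\|Y-e^{-t\Lambda}Y\|_q\le t\|\Lambda Y\|_q$. Using \eqref{3.1} once more, we get
\begin{align*}
M^{-1}\|P\|_q&\le\lambda^{-1}\|e^{-t\Lambda}Y\|_q+\delta\|\Lambda Y\|_q\\
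&\le M\frac{t_1}{t}\|P_{t_1}\|_q+\delta\|h\|_q+\frac1{2M}\|P\|_q .
\end{align*}
The ratio $t_1/t$ depends only on $M$ and $q$, so the lemma follows from \eqref{3.7}.
$\blacksquare$

\subsection{The anisotropic half-plane.}
We use Lekhnitskii's representation of plane elastic fields \cite{Le}, written by means of a contour integral so as to include multiple roots. Let $A$ be a constant positive definite elasticity tensor. In an orthonormal basis $e_1,e_2$ we write
\begin{multline*}
A^{-1}\sigma:\sigma=s_{11}\sigma_{11}^2+s_{22}\sigma_{22}^2+s_{66}\sigma_{12}^2\\
+2s_{12}\sigma_{11}\sigma_{22}+2s_{16}\sigma_{11}\sigma_{12}+2s_{26}\sigma_{22}\sigma_{12},
\end{multline*}
and we define
\begin{gather*}
B(\zeta)=\begin{pmatrix}\zeta^2&-\zeta\\-\zeta&1\end{pmatrix},\qquad
d(\zeta)=i\begin{pmatrix}s_{11}\zeta^2-s_{16}\zeta+s_{12}\\ s_{12}\zeta-s_{26}+s_{22}\zeta^{-1}\end{pmatrix},\\
D(\zeta)=s_{11}\zeta^4-2s_{16}\zeta^3+(2s_{12}+s_{66})\zeta^2-2s_{26}\zeta+s_{22}.
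\end{gather*}
With $n(\zeta)=(1,\zeta)^T$, a direct calculation gives
\begin{equation}\label{3.8}
Bn=0,\qquad
\tfrac12(d\otimes n+n\otimes d)=iA^{-1}B+\frac{iD}{2\zeta}\,(e_1\otimes e_2+e_2\otimes e_1).
\end{equation}
For real $\zeta$ we have $D=A^{-1}B:B>0$. So $D$ has two roots $\mu_1,\mu_2$ in the upper half-plane, counted with multiplicity. Put $m_1=\mu_1+\mu_2$, $m_2=\mu_1\mu_2$ and
\begin{equation}\label{3.9}
\begin{gathered}
a=s_{11}(|\mu_1|^2\im\mu_2+|\mu_2|^2\im\mu_1),\\
b=s_{11}\re m_2-s_{12},\qquad c=s_{11}\im m_2 .
\end{gathered}
\end{equation}
Let $\Gamma$ be a positively oriented circle in the open upper half-plane that encloses $\mu_1$ and $\mu_2$. For a function $\psi$ holomorphic in this half-plane we set
\[
\RR[\psi]=\frac1{2\pi i}\int_\Gamma\omega(\zeta)\psi(\zeta)\,d\zeta,\qquad
\omega(\zeta)=\frac{\zeta-m_1}{\zeta^2-m_1\zeta+m_2}.
\]

\begin{lem}
The numbers $m_1,m_2,a,b,c$ are smooth functions of $A$, and
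\begin{gather}
a>0,\qquad b\ne0,\label{3.10}\\
\RR[1]=1,\qquad \RR[\zeta]=0,\qquad \RR[d]=(c-ib,\ a)^T,\qquad \RR[D\psi]=0 .\label{3.11}
\end{gather}
\end{lem}
{\it Proof}. We have $\mu_1^j+\mu_2^j=(2\pi i)^{-1}\int_\Gamma\zeta^jD'/D\,d\zeta$. Hence $m_1$, $m_2$, $b$, $c$ and $a=-s_{11}\im(m_1\overline m_2)$ depend smoothly on $A$. Clearly $a>0$.

For real $\zeta$ we have $D(\zeta)=s_{11}|\zeta^2-m_1\zeta+m_2|^2$. Comparison of the coefficients gives
\begin{equation}\label{3.12}
\begin{gathered}
s_{16}=s_{11}\re m_1,\qquad s_{26}=s_{11}\re(m_1\overline m_2),\\
s_{22}=s_{11}|m_2|^2,\qquad s_{66}=s_{11}|m_1|^2+2b .
\end{gathered}
\end{equation}
Consequently, for real symmetric $\sigma$,
\begin{equation}\label{3.13}
A^{-1}\sigma:\sigma=s_{11}|\sigma_{11}+m_1\sigma_{12}+m_2\sigma_{22}|^2-2b\det\sigma .
\end{equation}
The first term on the right vanishes for some $\sigma\ne0$, since this amounts to two real linear equations in three unknowns. The left-hand side is positive definite. Therefore $b\ne0$.

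As $\omega=\zeta^{-1}+O(\zeta^{-3})$ at infinity, $\RR[1]=1$ and $\RR[\zeta]=0$. By Cauchy's theorem $\RR[(\zeta^2-m_1\zeta+m_2)\psi]=0$. This gives $\RR[D\psi]=0$, and for $\psi=1$ and $\psi=\zeta^{-1}$ it gives $\RR[\zeta^2]=-m_2$ and $\RR[\zeta^{-1}]=m_1/m_2$. Hence
\[
\RR[d_1]=i(s_{12}-s_{11}m_2)=c-ib,\qquad
\RR[d_2]=i\Big(s_{22}\frac{m_1}{m_2}-s_{26}\Big)=a,
\]
where \eqref{3.12} is used in the last equality.
$\blacksquare$

{\bf Remark 3.1}. Every pair $\mu_1,\mu_2$ in the upper half-plane belongs to some material. Indeed, the first term on the right of \eqref{3.13} vanishes only on a line, and $\det\sigma\ne0$ for $\sigma\ne0$ on this line. So the right-hand side is positive definite for small $b$ of the proper sign. For $\mu_1=\mu_2=\mu$ we get $a/|c|=|\mu|^2/|\re\mu|$, which can be arbitrarily small.

\section{Relation between displacements and stresses on the contact zone.}
After a dilation we may assume that the length of $S_3$ is less than $2\pi$. We parametrize the arcs of $S_3$ by arc length, $x=x(y)$, $x'(y)=e$, where $y$ runs over a set $I\subset\T$ which is a finite union of open intervals with disjoint closures. Functions on $S_3$ are regarded as functions on $I$ and are extended by zero to $\T$.

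For $y\in I$ let $A_y$ be the tensor $A(x(y))$ written in the basis $(e,-\nu)$. By (C1) and (C2), the tensors $A_y$ lie in a compact set of positive definite tensors and are Lipschitz continuous in $y$. All the objects of Subsection 3.2 are now formed from $A_y$, with one circle $\Gamma$ for all $y$. By Lemma 3.3 the functions $a,b,c$ are Lipschitz continuous on $I$, and
\begin{equation}\label{4.1}
\inf_Ia>0,\qquad\inf_I|b|>0 .
\end{equation}
The functions $\omega$ and $d$ are bounded and Lipschitz continuous in $y$, uniformly for $\zeta\in\Gamma$.

\begin{lem}
Suppose that $(C1)$, $(C2)$, $(C4)$ hold and that $u\in H^1(\Omega)^2$ and $p,\tau\in L_2(S_3)$ satisfy \eqref{2.5}. Let $\chi\in C_0^\infty(I)$. Then
\begin{equation}\label{4.2}
-\Lambda(\chi u_\nu)=\chi(ap+c\tau)+J(\chi b\tau)+h_0,
\end{equation}
where
\begin{equation}\label{4.3}
\|h_0\|_2\le C\big(\|u\|_{H^1(\Omega)}+\|K\|_{L_2(\Omega)}+\|\chi p\|_1+\|\chi\tau\|_1\big),
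\end{equation}
and $C$ depends only on $\Omega$, $S_3$, $A$ and $\chi$.
\end{lem}
{\it Proof}. 1) Let $I'$ be a finite union of open intervals with $\operatorname{supp}\chi\subset I'\Subset I$, and let $\Pi=I'\times(0,z_0)$. For small $z_0>0$ the mapping
\[
\Psi(y,z)=x(y)-z\nu(x(y))
\]
is bi-Lipschitz from $\Pi$ onto an open subset of $\Omega$ whose closure meets $S$ only in $x(\overline{I'})$. Its differential is $Q(y)+O(z)$, where $Q$ is the orthogonal matrix with the columns $e$, $-\nu$. Put $U=Q^T(u\circ\Psi)$. Then $\|U\|_{H^1(\Pi)}\le C\|u\|_{H^1(\Omega)}$ and $U_2(\cdot,0)=-u_\nu$. We fix a smooth function $\chi_1(z)$ that equals one near $z=0$ and vanishes near $z=z_0$.

2) Let $\phi=\sum\phi_ke^{iky}$ be a real trigonometric polynomial. For $\im\zeta>0$ define
\[
\Phi_\zeta(y,z)=\sum_{k>0}\phi_ke^{ik(y+\zeta z)} .
\]
Then $\di_z\Phi_\zeta=\zeta\di_y\Phi_\zeta$, and by Parseval's identity
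\begin{equation}\label{4.4}
\|\Phi_\zeta(\cdot,z)\|_2+z\|\di_y\Phi_\zeta(\cdot,z)\|_2\le C\|\phi\|_2,\qquad\zeta\in\Gamma,\quad z\ge0 .
\end{equation}
We call a quantity a \emph{remainder} if it is bounded by $C\|u\|_{H^1(\Omega)}\|\phi\|_2$. Two kinds of integrals are remainders, uniformly in $\zeta\in\Gamma$:
\begin{gather}
\int_\Pi(|U|+|\nabla U|)\,(|\Phi_\zeta|+z|\di_y\Phi_\zeta|)\,dy\,dz,\label{4.5}\\
\int_\Pi\beta(y)\chi_1(z)\,U_j\,\di_y\Phi_\zeta\,dy\,dz,\qquad\|\beta\|_{L_\infty(I')}\le C .\label{4.6}
\end{gather}
For \eqref{4.5} this follows from \eqref{4.4}. In \eqref{4.6} we write $\di_y\Phi_\zeta=\zeta^{-1}\di_z\Phi_\zeta$ and integrate by parts in $z$. We obtain an integral bounded by a multiple of \eqref{4.5}, and a boundary term bounded by $C\|U(\cdot,0)\|_{L_2(I')}\|\phi\|_2$.

3) Define on $\overline\Pi$ the Lipschitz continuous fields
\[
Z=2\re\RR[d\,\Phi_\zeta],\qquad \Sigma=2\re\RR[iB\,\di_y\Phi_\zeta].
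\]
When $Z$ or $\Sigma$ is differentiated, the derivative falls either on $\Phi_\zeta$ or on the coefficients, which depend only on $y$. We have $\nabla\Phi_\zeta=n(\zeta)\di_y\Phi_\zeta$. So \eqref{3.8} and the last equality of \eqref{3.11} give
\begin{gather}
|A_y\eps(Z)-\Sigma|\le C\int_\Gamma|\Phi_\zeta|\,|d\zeta|,\label{4.7}\\
\diver\Sigma=2\re\frac1{2\pi}\int_\Gamma\di_y\omega\,Be_1\,\di_y\Phi_\zeta\,d\zeta .\label{4.8}
\end{gather}
For $z=0$ the function $\Phi_\zeta$ does not depend on $\zeta$, and \eqref{3.11} yields
\begin{equation}\label{4.9}
-\Sigma e_2=(\Lambda\phi)\,e_2,\qquad Z_1=c(\phi-[\phi])-bJ\phi,\qquad Z_2=a(\phi-[\phi]).
\end{equation}

4) We take in \eqref{2.5} the function $h\in X$ given by $h\circ\Psi=\chi\chi_1QZ$ and equal to zero outside $\Psi(\Pi)$. We have
\begin{align*}
(\nabla u)\circ\Psi&=Q\,\nabla U\,Q^T+(Q'U)\otimes e+O(z)(|U|+|\nabla U|),\\
(\nabla h)\circ\Psi&=\chi\chi_1Q\,\nabla Z\,Q^T+O(|Z|)+O(z)|\nabla Z| .
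\end{align*}
Also $A\circ\Psi=A(x(y))+O(z)$, and the absolute value of the Jacobian of $\Psi$ is $1+O(z)$. In the resulting expression for $\E(u,h)$, every term other than the principal one is bounded by integrals \eqref{4.5} or is an integral over $\Gamma$ of terms \eqref{4.6}. Thus, up to remainders,
\begin{align*}
\E(u,h)&\simeq\int_\Pi\chi\chi_1\nabla U:A_y\eps(Z)\,dy\,dz
\simeq\int_\Pi\nabla(\chi\chi_1U):\Sigma\,dy\,dz\\
&\simeq-\int_{I'}\chi\,U\cdot\Sigma e_2\big|_{z=0}\,dy=-(\chi u_\nu,\Lambda\phi).
\end{align*}
In the second step we used \eqref{4.7}, \eqref{4.6} and $|\chi_1'(z)|\le Cz$. In the third we used Green's formula, \eqref{4.8} and \eqref{4.6}. The last equality follows from \eqref{4.9}.

On the right-hand side of \eqref{2.5} we have $|\ell(h)|\le C\|K\|_{L_2(\Omega)}\|\phi\|_2$. By \eqref{4.9},
\begin{align*}
\int_{S_3}(\tau h_e-ph_\nu)\,ds&=\int_I\chi(\tau Z_1+pZ_2)\big|_{z=0}\,dy\\
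&=\big(\chi(ap+c\tau),\phi-[\phi]\big)+\big(J(\chi b\tau),\phi\big).
\end{align*}
The contribution of $[\phi]$ is at most $C(\|\chi p\|_1+\|\chi\tau\|_1)\|\phi\|_2$. Since $\phi$ is arbitrary, \eqref{4.2} and \eqref{4.3} follow.
$\blacksquare$

\section{The regularized problem.}
\subsection{Existence of a solution.}
By \eqref{4.1} the function $c/b$ extends to a continuous function on $\T$. Approximating it uniformly, we fix a real function $\gamma\in C^\infty(\T)$ such that
\begin{equation}\label{5.1}
a_3\,|c-\gamma b|\le\frac a2\quad\text{on }I .
\end{equation}
Define
\[
Np=p-\tfrac12\big(\gamma Jp+J(\gamma p)\big).
\]
The operator $\gamma J+J\gamma$ is skew-symmetric, so that
\begin{equation}\label{5.2}
(Np,p)=\|p\|_2^2,\qquad p\in L_2(\T).
\end{equation}
For $0<\lambda\le1$ we consider the problem of finding $v_\lambda\in X$ and $p_\lambda\in L_2(S_3)$ such that, with $u_\lambda=\tilde u+v_\lambda$,
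\begin{gather}
\E(u_\lambda,h)=\ell(h)+\int_{S_3}(\tau_\lambda h_e-p_\lambda h_\nu)\,ds,\qquad h\in X,\label{5.3}\\
\tau_\lambda=-f(x,v_{\lambda e})\,p_\lambda\,\frac{v_{\lambda e}}{(\lambda+v_{\lambda e}^2)^{1/2}},\label{5.4}\\
w_\lambda:=g-u_{\lambda\nu}+\lambda Np_\lambda\ge0,\qquad p_\lambda\ge0,\qquad p_\lambda w_\lambda=0\quad\text{a.e. on }S_3 .\label{5.5}
\end{gather}
From now on, constants do not depend on $\lambda$.

\begin{thm}
Suppose that $(C1)$--$(C4)$ hold. For every $\lambda\in(0,1]$ the problem \eqref{5.3}--\eqref{5.5} has a solution, and every solution satisfies
\begin{gather}
\|v_\lambda\|_X^2+\lambda\|p_\lambda\|_2^2\le C,\label{5.6}\\
\int_{S_3}p_\lambda|h|\,ds\le C\|h\|_X,\qquad h\in X.\label{5.7}
\end{gather}
\end{thm}
{\it Proof}. Fix $v\in X$. By \eqref{5.2} and the theorem of Lions and Stampacchia \cite{LS}, there is a unique nonnegative $p=p(v)\in L_2(I)$ such that
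\[
\int_I(g-\tilde u_\nu-v_\nu+\lambda Np)(\hat p-p)\,dy\ge0\qquad\text{for all nonnegative }\hat p\in L_2(I).
\]
This inequality is equivalent to \eqref{5.5} with $v$ in place of $v_\lambda$. Moreover,
\[
\|p(v)-p(\hat v)\|_2\le\lambda^{-1}\|v_\nu-\hat v_\nu\|_{L_2(S_3)}.
\]
Define $\tau(v)$ by \eqref{5.4}. By (C3) and the Lebesgue theorem, $\tau(v)\in L_2(I)$ also depends continuously on the trace of $v$ in $L_2(S_3)^2$. Hence the mapping $\mathcal M:X\to X$ given by
\[
\E(\mathcal M(v),h)=\ell(h)-\E(\tilde u,h)+\int_{S_3}(\tau(v)h_e-p(v)h_\nu)\,ds,\qquad h\in X,
\]
is continuous and compact.

We have $\tau(v)v_e\le0$. By \eqref{5.2}, \eqref{5.5} and (C4),
\begin{equation}\label{5.8}
\int_{S_3}p(v)v_\nu\,ds=\int_{S_3}p(v)(g-\tilde u_\nu)\,ds+\lambda\|p(v)\|_2^2\ge\lambda\|p(v)\|_2^2 .
\end{equation}
So, if $v=t\mathcal M(v)$ with $t\in[0,1]$, then
\[
\|v\|_X^2+t\lambda\|p(v)\|_2^2\le t\big(\ell(v)-\E(\tilde u,v)\big)\le C\|v\|_X .
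\]
By Schaefer's theorem (see \cite[Theorem 11.3]{GT}) the mapping $\mathcal M$ has a fixed point, which solves \eqref{5.3}--\eqref{5.5}. The same inequality with $t=1$ gives \eqref{5.6}.

By (C1), $\nu$ extends from $S_3$ to a Lipschitz continuous field $\tilde\nu$ on $\overline\Omega$. Taking the test function $|h|\tilde\nu\in X$ in \eqref{5.3} and using \eqref{5.6}, we get \eqref{5.7}.
$\blacksquare$

\subsection{Estimates of the gap and of the pressure.}
\begin{thm}
Suppose that $(C1)$--$(C4)$ hold. There is an exponent $q>1$, depending only on $S_3$, $A$ and $a_3$, with the following property. For every nonnegative $\chi\in C_0^\infty(I)$ the solutions of \eqref{5.3}--\eqref{5.5} satisfy
\begin{equation}\label{5.9}
\|\chi w_\lambda\|_{H^1(\T)}+\|\chi p_\lambda\|_q\le C(\chi),\qquad0<\lambda\le1 .
\end{equation}
\end{thm}
{\it Proof}. We put
\[
P_0=\chi p_\lambda,\qquad T_0=\chi\tau_\lambda,\qquad G=\chi(g-u_{\lambda\nu}),\qquad W=\chi w_\lambda=G+\lambda\chi Np_\lambda .
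\]
Then $|T_0|\le a_3P_0$. In \eqref{5.7} we may take $h$ with $|h|=1$ on the support of $\chi$. Together with \eqref{5.6} this gives
\begin{equation}\label{5.10}
\|P_0\|_1+\|T_0\|_1+\|G\|_2+\|W\|_2+\lambda\|p_\lambda\|_2\le C .
\end{equation}
Below, $h_1,h_2,\dots$ denote functions bounded in $L_2(\T)$ uniformly in $\lambda$. Since $\chi g\in H^1(\T)$, Lemma 4.1 yields
\begin{equation}\label{5.11}
\Lambda G=aP_0+cT_0+J(bT_0)+h_1 .
\end{equation}

Up to smoothing operators, $J$ commutes with $\gamma$ and $\chi$, and $J^2=-1$. Hence, up to smoothing operators,
\[
\chi N=(1-\gamma J)\chi,\qquad(1+\gamma J)(1-\gamma J)=1+\gamma^2 .
\]
Setting $Y=\lambda(1+\gamma^2)P_0$ and using \eqref{5.10}, we obtain
\begin{align}
\Lambda\big((1+\gamma J)W-Y\big)&=\Lambda(1+\gamma J)G+h_2\notag\\
&=(1+\gamma J)\Lambda G+h_3 .\label{5.12}
\end{align}
In the second equality we used that $\Lambda\gamma-\gamma\Lambda$ is bounded in $L_2(\T)$.

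Now we substitute \eqref{5.11} into \eqref{5.12} and commute $\gamma$ with $J$ again. The smoothing operators which appear act on $aP_0+cT_0$ and $bT_0$, and these functions are bounded in $L_1(\T)$. Therefore
\begin{equation}\label{5.13}
\Lambda\big((1+\gamma J)W-Y\big)=P+JT+h_4,
\end{equation}
where
\[
P=aP_0+(c-\gamma b)T_0,\qquad T=bT_0+\gamma(aP_0+cT_0).
\]
By \eqref{5.1},
\begin{equation}\label{5.14}
\tfrac12aP_0\le P\le\tfrac32aP_0 .
\end{equation}
So there is a number $M\ge1$, independent of $\chi$ and $\lambda$, such that
\[
|T|\le MP,\qquad M^{-1}\lambda P\le Y\le M\lambda P .
\]
By \eqref{5.5} we have $W\ge0$ and $WP_0=0$, whence $WY=WP=WT=0$. Lemma 3.1, applied to \eqref{5.13}, shows that $Y\in H^1(\T)$ and that $W$ is bounded in $H^1(\T)$. Then
\[
P+JT+\Lambda Y=\Lambda(1+\gamma J)W-h_4
\]
is bounded in $L_2(\T)$. We choose $q\in(1,2]$ with $q\arctan2M<\pi/2$. Lemma 3.2 gives $\|P\|_q\le C$, and \eqref{5.9} follows from \eqref{5.14} and \eqref{4.1}.
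$\blacksquare$

{\bf Remark 5.1}. If $a_3|c|\le a/2$ on $I$, one can take $\gamma=0$. Then \eqref{5.5} is the ordinary penalization $p_\lambda=\lambda^{-1}(u_{\lambda\nu}-g)^+$. For large friction \eqref{5.14} may fail with $\gamma=0$. The property $b\ne0$ is what allows us to achieve \eqref{5.1} for every $a_3$.

\section{Existence theorem for an arbitrary friction coefficient.}
\begin{thm}
Suppose that $(C1)$--$(C4)$ hold, the bound $a_3$ for the friction coefficient being arbitrary. Then the problem \eqref{2.1}--\eqref{2.4} has a generalized solution $(u,p,\tau)$. It satisfies \eqref{2.6}, and
\[
p,\tau\in L_{q,\rm loc}(S_3),\qquad u_\nu\in H^1_{\rm loc}(S_3),
\]
where $q>1$ is the exponent of Theorem 5.2. Moreover, any sequence of solutions of \eqref{5.3}--\eqref{5.5} with $\lambda\to0$ has a subsequence along which
\[
u_\lambda\to u\ \text{ in }H^1(\Omega)^2,\qquad
p_\lambda\rightharpoonup p,\quad\tau_\lambda\rightharpoonup\tau\ \text{ in }L_{q,\rm loc}(S_3),
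\]
where $(u,p,\tau)$ is such a solution.
\end{thm}
{\it Proof}. 1) By Theorems 5.1 and 5.2 and a diagonal argument, we can pass to a subsequence such that
\begin{gather}
v_\lambda\rightharpoonup v\text{ in }X,\qquad v_\lambda\to v\text{ a.e. on }S\text{ and in }L_r(S)^2\text{ for all }r<\infty,\label{6.1}\\
p_\lambda\rightharpoonup p,\quad\tau_\lambda\rightharpoonup\tau\quad\text{in }L_q(S')\text{ for every compact }S'\subset S_3 .\label{6.2}
\end{gather}
Put $u=\tilde u+v$. By \eqref{5.6}, $\|\lambda Np_\lambda\|_2\le C\lambda^{1/2}$. So we may also assume that
\begin{equation}\label{6.3}
w_\lambda\to g-u_\nu\quad\text{in }L_2(S_3)\text{ and a.e. on }S_3 .
\end{equation}
It follows that $u_\nu\le g$, and \eqref{5.9} gives $u_\nu\in H^1_{\rm loc}(S_3)$. Clearly $p\ge0$.

We shall repeatedly use the following consequence of \eqref{6.2}. If functions $\psi_\lambda$ are uniformly bounded and converge to $\psi$ a.e. on a compact set $S'\subset S_3$, then
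\begin{equation}\label{6.4}
\psi_\lambda p_\lambda\rightharpoonup\psi p\quad\text{in }L_q(S').
\end{equation}

2) We verify the contact conditions. Take $\psi_\lambda=\min(w_\lambda,1)$ in \eqref{6.4}. As $\psi_\lambda p_\lambda=0$, we get $p\min(g-u_\nu,1)=0$, and \eqref{2.3} is proved.

By (C3) and \eqref{6.1}, $f(x,v_{\lambda e})\to f(x,v_e)$ a.e. The inequalities $\pm\tau_\lambda\le f(x,v_{\lambda e})p_\lambda$ and \eqref{6.4} give $|\tau|\le f(x,v_e)p$. On the set where $v_e\ne0$ we have
\[
v_{\lambda e}(\lambda+v_{\lambda e}^2)^{-1/2}\to\operatorname{sign}v_e\quad\text{a.e.}
\]
Hence \eqref{5.4} and \eqref{6.4} yield $\tau=-f(x,v_e)\,p\operatorname{sign}v_e$ on this set. Thus \eqref{2.4} holds.

3) We verify \eqref{2.5}. Passing to the limit in \eqref{5.7} on compact subsets of $S_3$, and then exhausting $S_3$, we obtain
\begin{equation}\label{6.5}
\int_{S_3}p|h|\,ds\le C\|h\|_X,\qquad h\in X .
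\end{equation}
Since $|\tau|\le a_3p$, both sides of \eqref{2.5} are continuous functionals of $h\in X$. By \eqref{5.3}, \eqref{6.1} and \eqref{6.2}, they coincide for all $h\in X$ that vanish near the endpoints of the arcs of $S_3$.

Such functions are dense in $X$. Indeed, bounded functions are dense in $X$ by truncation. Points of the plane have zero capacity, so there are Lipschitz functions $\eta_j$ with $0\le\eta_j\le1$ that equal one near the endpoints and tend to zero in $H^1(\Omega)$. For bounded $h\in X$ we then have $(1-\eta_j)h\to h$ in $X$. So \eqref{2.5} holds for all $h\in X$, and $(u,p,\tau)$ is a generalized solution. The inequality \eqref{2.6} follows as in Subsection 2.3.

4) It remains to prove the strong convergence. Taking $h=v_\lambda$ in \eqref{5.3} and using \eqref{5.8}, we get
\[
\E(u_\lambda,v_\lambda)\le\ell(v_\lambda)-\int_{S_3}p_\lambda\Big(f(x,v_{\lambda e})\frac{v_{\lambda e}^2}{(\lambda+v_{\lambda e}^2)^{1/2}}+g-\tilde u_\nu\Big)ds .
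\]
The expression in parentheses is nonnegative. It converges to $f(x,v_e)|v_e|+g-\tilde u_\nu$ in $L_r(S')$ for every $r<\infty$ and every compact $S'\subset S_3$. We restrict the integral to $S'$, pass to the limit by \eqref{6.2}, and let $S'$ exhaust $S_3$. This gives
\[
\limsup\E(u_\lambda,v_\lambda)\le\ell(v)-\int_{S_3}p\,\big(f(x,v_e)|v_e|+g-\tilde u_\nu\big)\,ds=\E(u,v),
\]
where the equality follows from \eqref{2.3}--\eqref{2.5}. Hence $\limsup\|v_\lambda\|_X\le\|v\|_X$, and $v_\lambda\to v$ in $X$.
$\blacksquare$

{\bf Remark 6.1}. The solution of Theorem 6.1 satisfies $u_\nu\le g$, so it can serve as the function $\tilde u$ for a new load. Hence, if the obstacle and the displacements on $S_1$ do not change in time, every step of the implicit time discretization of the quasistatic problem is solvable for arbitrary friction and anisotropy. We make no claim about the limit of vanishing time step, or about uniqueness.

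{\bf Remark 6.2}. Theorem 6.1 does not conflict with nonexistence for stationary sliding. If the sign of $\tau$ is prescribed, the inequality $\tau v_e\le0$ is lost, and with it the estimate \eqref{5.6}. Our argument is confined to plane bodies: it uses the fact that $\tau$ is a scalar, so that one function $\gamma$ suffices to remove the coupling $c\tau$.

\end{document}
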